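# Exact subharmonic generation by a single quantum particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one quantum particle in a periodically modulated, asymptotically parabolic well can respond at exactly $1/r$ of the driving frequency for all times, for any $r\ge 2$. The response occurs on open sets of parameters and for an open dense set of initial states. It survives large changes of the potential and weak aperiodic noise. Tunneling is overcome by a growing amplitude. At bounded energy, exact subharmonics of the driven triangular well are shown to be nongeneric.

---

Oscillations at one half or one third of a driving frequency have been seen in trapped ions, spin ensembles and superconducting resonators [1]. An early quantum theory of such motion is due to Holthaus and Flatté [2], who studied one particle in a driven triangular well. They found wave packets that follow a classical $r$:1 resonance, and estimated the exponentially small tunnel splitting that eventually spoils their periodicity. Later work on anharmonic few-body systems shares this limitation [3,4], except at tuned level crossings [5]. Infinite lifetimes have been obtained in a many-body limit [6], from a protecting symmetry [7], and in systems whose waves follow classical rays exactly. Examples of the last kind are the linear parametric oscillator [8], which can only lock to twice the period, and light in a vibrating cavity [9].

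Can a single particle in an anharmonic well be subharmonic exactly and forever, without tuning? In this Letter we prove that it can, for every $r$, with no rotating-wave approximation and no small $\hbar$. The wells we need are parabolic at large distances rather than triangular, and the amplitude grows without bound. We also prove that, in the triangular well, generic perturbations destroy every exact subharmonic of bounded energy.

We set the mass and $\hbar$ equal to one and consider $H(t)=p^2/2+V(x,t)$ on the line, with period $T=2\pi/\omega$. The real potential is smooth in $x$, and continuous in $t$ together with its $x$-derivatives. For some $0<\delta<1$ and continuous $T$-periodic functions $k_\pm(t)$, we require

$$
|\partial_x^mV|\le C_m\quad(m\ge2),\qquad |\partial_xV-k_\pm(t)x|\le C(1+|x|)^{1-\delta}\quad(\pm x\ge0). \tag{1}
$$

Our example is

$$
V(x,t)=(1+\lambda\sin\omega t)\,V_0(x)+W(x,t), \tag{2}
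$$

where $V_0$ is smooth and equals $a^2x^2/2$ for $x>1$ and $b^2x^2/2$ for $x<-1$. The term $W$ is any $T$-periodic potential with bounded $x$-derivatives. It may contain barriers or a dipole force of any strength.

At large amplitude the classical motion obeys $\ddot x=-k_\pm(t)x$ for $\pm x\ge0$. Instabilities of such asymmetric oscillators are studied in Ref. [10]. The flow $F_t$ of this equation preserves area and maps rays to rays. With $z=(x,p)=|z|(\cos\theta,-\sin\theta)$,

$$
\dot\theta=\sin^2\theta+k_\pm\cos^2\theta,\qquad \frac{d}{dt}\ln|z|=(k_\pm-1)\sin\theta\cos\theta . \tag{3}
$$

Thus $F=F_T$ induces a circle diffeomorphism $f$, and $|Fz|=h(\theta)|z|$ with the Lipschitz function $h=(f')^{-1/2}$.

We call the well *$r$:1 locked* if $f^r(\theta)=\theta+2\pi$ has exactly $2r$ solutions on the circle, with $(f^r)'\neq1$ at each. This is an open condition on $k_\pm$ and $T$. The solutions form one attracting orbit $\theta_j$ ($j$ mod $r$), with $f(\theta_j)=\theta_{j+1}$, and one repelling orbit. Since $h=(f')^{-1/2}$, the trajectory starting on the ray $\theta_0$ grows:

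$$
z(t)=e^{\gamma t}\zeta(t),\qquad \zeta(t+rT)=\zeta(t),\qquad \gamma>0 . \tag{4}
$$

Trajectories on the repelling rays shrink at a rate $\gamma'>0$. Let $X(t)$ be the position component of $\zeta(t)$. Because $\dot\theta=1$ whenever $x=0$, the function $X$ has exactly two zeros in a time $rT$. Its minimal period is therefore $rT$.

The model (2) is locked at every order by an arbitrarily weak drive. Put $\Omega=2ab/(a+b)$ and $\beta=b/(a+b)$. In the action-angle variables $(I,\varphi)$ of the undriven piecewise parabolic well, the potential energy is $\Omega I A(\varphi)$. Here $A=\cos^2(\varphi/2\beta)$ for $|\varphi|\le\pi\beta$, and $A=\cos^2[(\varphi-\pi)/(2-2\beta)]$ for $|\varphi-\pi|\le\pi(1-\beta)$. Integration over the two arcs gives the coefficient of $\cos r\varphi$ in $A$:

$$
A_r=\frac{r(2\beta-1)\sin\pi r\beta}{\pi(1-r^2\beta^2)\,(1-r^2(1-\beta)^2)} . \tag{5}
$$

If $a/b$ is irrational, $A_r\ne0$ for all $r$. The angle obeys $\dot\varphi=\Omega[1+\lambda A(\varphi)\sin\omega t]$. For $\omega=r\Omega(1-\lambda A_r\Delta/2)$, with fixed $|\Delta|<1$, its map over the time $rT$ is

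$$
\varphi\mapsto\varphi+2\pi+\pi\lambda A_r(\Delta-\sin r\varphi)+O(\lambda^2). \tag{6}
$$

The error estimate holds in $C^1$, because $A'$ is Lipschitz. For small $\lambda\neq0$ there are thus exactly $2r$ nondegenerate fixed points. The well is locked in an open tongue of the $(\lambda,\omega)$ plane, with $\gamma=|\lambda A_r|\,\omega\sqrt{1-\Delta^2}/4+O(\lambda^2)$.

Now let $U(t)$ be the quantum propagator and $U=U(T)$. For every $r$:1 locked well (1) with $r\ge2$, we shall prove three statements.

**(a)** The Floquet eigenstates span a finite-dimensional space, with projection $E$. There are mutually orthogonal, nonzero projections $P_j$ ($j$ mod $r$) such that

$$
\sum_jP_j=1-E,\qquad UP_j=P_{j+1}U . \tag{7}
$$

**(b)** For any initial state $\psi\in L^2$, let $Q(t)$ be the probability of $x>0$, and let $Q_E(t)$ be the same quantity for $E\psi$. Then

$$
Q(t)=\sum_j\|P_j\psi\|^2\,\Theta\big(X(t+jT)\big)+Q_E(t)+o(1), \tag{8}
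$$

where $\Theta$ is the step function. The limit is taken along $t=t_0+nT$, $n\to\infty$, for any $t_0$ with all $X(t_0+jT)\ne0$. For an open dense set of $\psi$, the infinite-time Fourier coefficient of $Q$ at $\omega/r$ is nonzero.

**(c)** For every Schwartz function $\psi$ there are $c_j\ge0$ such that the dipole satisfies

$$
\langle x\rangle_t=e^{\gamma t}\Big[\sum_jc_jX(t+jT)+o(1)\Big]\qquad(t\to\infty). \tag{9}
$$

For an open dense set of such $\psi$, the sum has minimal period $rT$.

In the example (2), these statements hold throughout the tongue and for every $W$.

The proof is carried out in phase space. Let $|z\rangle$ be the standard coherent states and $(B\psi)(z)=(2\pi)^{-1/2}\langle z|\psi\rangle$. Then $B^*B=1$, and $|B\psi|^2$ is the Husimi distribution. Put $K_t=BU(t)B^*$ and $K=K_T$, so that $K_{nT}=K^n$ for $n\geq1$. Let $\Phi_t$ be the classical flow of the full Hamiltonian, and write

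$$
\rho(z)=1+|z|,\qquad d=1+|z'-\Phi_tz| .
$$

On bounded time intervals, Gronwall's inequality and (1) give $|\Phi_tz-F_tz|\le C\rho^{1-\delta}$. They also show that $\rho(z')/\rho(z)$ and its inverse are at most $Cd$.

Under (1), $U(t)$ exists and preserves the Schwartz space [11]. On bounded time intervals its kernel obeys the known estimate [12]

$$
|K_t(z',z)|\le C_M\,d^{-M}\qquad\text{for every }M. \tag{10}
$$

We recall the argument. Up to a phase, $U(t)|z\rangle$ is the translate by $\Phi_tz=(x_t,p_t)$ of a solution that starts from $|0\rangle$ in the potential $V(x_t+y,t)-V(x_t,t)-y\,\partial_xV(x_t,t)$. The first $y$-derivative of this potential is $O(|y|)$ and the higher ones are bounded, uniformly in $z$. The commutator of $y^lp^m$ with the Hamiltonian is therefore a sum of monomials of degree at most $l+m$, with bounded coefficients. Gronwall's inequality bounds all Schwartz seminorms of the solution uniformly in $z$, and (10) follows.

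Since $\Phi_t$ preserves area, Schur's test yields a rule that we use repeatedly.

*If $|q(z',z)|\le Cd^M$, the kernel $qK_t$ defines an operator on $L^2(\mathbb R^2)$ whose norm is at most a constant times $C$. If also $q\to0$ as $|z|\to\infty$ with $d$ bounded, this operator is compact.*

For the second assertion, cut off first large $d$ and then large $|z|$. Both changes are small in norm, and what remains is Hilbert–Schmidt.

To a function $g(z)$ we assign the operator $\hat g=B^*gB$. Then $\hat g\,U(t)-U(t)\,\widehat{g\circ F_t}$ equals $B^*(qK_t)B$, with $q=g(z')-g(F_tz)$. If $g$ is a Lipschitz function of $\theta$ alone, then $|q|\le Cd\,\rho(z)^{-\delta}$, so

$$
\big\|\big(U(t)^{-1}\hat g\,U(t)-\widehat{g\circ F_t}\big)\psi\big\|\le C\|\rho^{-\delta}B\psi\| . \tag{11}
$$

If $G$ is Lipschitz and homogeneous of degree one, then $|q|\le Cd\,\rho(z)^{1-\delta}$. We put $\sigma=(1-\delta)/2$ and share the weight between $z$ and $z'$. This gives

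$$
\big|\langle\hat G\rangle_{U(t)\psi}-\langle\widehat{G\circ F_t}\rangle_\psi\big|\le C\|\rho^{\sigma}B\psi\|^2 . \tag{12}
$$

These estimates control one period. To control all times we use a weight adapted to the attractor, an idea taken from the theory of Ruelle resonances [13]. Attractors at infinity have also been used to prove energy cascades in internal waves and driven oscillators [14].

Call $N=\bigcup_jN_j$ a *trap* if the $N_j$ are open arcs about $\theta_j$, their closures are disjoint and contain no repelling point, and $f(\overline{N_j})\subset N_{j+1}$. Arbitrarily small traps exist, because $(f^r)'(\theta_j)<1$. We use the same letters for the corresponding cones in the plane. On $N_j$, the iterates $f^n$ contract exponentially towards $\theta_{j+n}$. Hence

$$
\Lambda(z)=\frac{|z|}{|\zeta(jT)|}\prod_{n\ge0}\frac{h(f^n\theta)}{h(\theta_{j+n})}\qquad(z\in N_j) \tag{13}
$$

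is positive, Lipschitz and homogeneous of degree one. It satisfies $\Lambda\circ F=e^{\gamma T}\Lambda$ and $\Lambda(\zeta(jT))=1$. In particular, $|F^nz|/|z|$ lies between two constant multiples of $e^{\gamma nT}$ on $N$. The same argument for $F^{-1}$ shows that $|F^nz|/|z|\le Ce^{-\gamma'nT}$ whenever $f^n\theta\notin f(N)$.

For $s<1$, define $w_s=\rho^s$ on $N$ and $w_s=\rho$ elsewhere. We study $K$ in the norm $\|w_s\,\cdot\,\|$. Fix $n\ge1$ and define two multipliers:

- $m_1=(|F^nz|/|z|)^s$ on $N$, and $m_1=0$ elsewhere;
- $m_2=|F^nz|/|z|$ where $f^n\theta\notin f(N)$, and $m_2=0$ elsewhere.

We claim that

$$
w_sK^nw_s^{-1}=1_N\,K^nm_1+(1-1_N)\,K^nm_2+\text{compact}. \tag{14}
$$

The ratio $w_s(z')/w_s(z)$ is bounded by a power of $d$. This is immediate unless $z\in N$ and $z'\notin N$. In that case the strict inclusion $f(\overline N)\subset N$ gives $\rho(z)\le Cd$, which suffices.

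Now let $|z|\to\infty$ with $d$ bounded. Then $|z'|/|F^nz|\to1$, and the angle of $z'$ approaches $f^n\theta$. There are three cases.

- If $z\in N$, then eventually $z'\in N$, and the ratio approaches $m_1$.
- If $z\notin N$ and $z'\in N$, the ratio tends to $0=m_1$, because $s<1$.
- If $z\notin N$ and $z'\notin N$, then eventually $f^n\theta\notin f(N)$, and the ratio approaches $m_2$.

The Schur rule proves (14). Since $\|K^n\|\le1$ without weights, the essential norm of (14) is at most $C(e^{s\gamma nT}+e^{-\gamma'nT})$, with $C$ independent of $n$. The essential spectral radius of $K$ in the weighted space is therefore at most

$$
\max\big(e^{s\gamma T},\,e^{-\gamma'T}\big). \tag{15}
$$

Outside any larger disc, the spectrum consists of finitely many eigenvalues $\mu$ of finite algebraic multiplicity [15]. Choose such a disc with no eigenvalue on its boundary. Then $K^n$ is a finite sum of terms $\mu^n$ times polynomials in $n$, plus a remainder bounded by a constant times the $n$th power of the radius.

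Unitarity restricts these eigenvalues. Compactly supported functions $\xi,\xi'$ are dense in the weighted space and in its dual. For them, $\langle\xi',K^n\xi\rangle=\langle B^*\xi',U^nB^*\xi\rangle$ is bounded in $n$. So none of these eigenvalues has $|\mu|>1$, and none with $|\mu|=1$ has a Jordan block.

For $s=\sigma$, the bound (15) exceeds one, so it bounds the whole spectrum. Since $2\sigma<1-\delta/2$, we obtain for Schwartz $\psi$

$$
\|w_\sigma BU^n\psi\|^2\le Ce^{(1-\delta/2)\gamma nT}\,\|w_\sigma B\psi\|^2 . \tag{16}
$$

For $s=-\delta$, the bound (15) is less than one. Take Cesàro means of $\mu^{-n}\langle\xi',K^n\xi\rangle$ for any $|\mu|=1$. By the mean ergodic theorem, the Riesz projection of $K$ at $\mu$ equals $BE_\mu B^*$, where $E_\mu$ is the eigenprojection of $U$. Thus $E=\sum_\mu E_\mu$ has finite rank. Removing these eigenvalues leaves, for some $c>0$,

$$
\|w_{-\delta}B\psi_n\|\le Ce^{-cn}\|w_{-\delta}B\psi\|,\qquad \psi_n=U^n(1-E)\psi . \tag{17}
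$$

Both estimates hold for every trap. By density, for every $\psi\in L^2$ the Husimi weight of $\psi_n$ leaves all bounded sets and enters every trap. In particular, $\psi_n\to0$ weakly.

We can now construct the projections. Choose a Lipschitz partition of unity $\chi_j$ on the circle with $\chi_j=1$ on $N_j$. The function $\chi_{j+1}\circ f-\chi_j$ vanishes on $N$, so (11) gives

$$
\|(U^{-1}\hat\chi_{j+1}U-\hat\chi_j)\psi\|\le C\|w_{-\delta}B\psi\| .
$$

By (17), the sequence in

$$
P_j\psi=\lim_{n\to\infty}U^{-n}\hat\chi_{j+n}U^n(1-E)\psi \tag{18}
$$

has summable increments for Schwartz $\psi$. The operators are uniformly bounded, so the limit exists for all $\psi$. Both identities (7) follow directly.

The Schur rule at $t=0$ gives $\|B\hat\chi_j\psi_n-\chi_jB\psi_n\|\le C\|\rho^{-\delta}B\psi_n\|\to0$. For $j\neq l$, the product $\chi_j\chi_l$ vanishes on $N$, so the ranges of $P_j$ and $P_l$ are orthogonal. They are also orthogonal to the range of $E$, because $\psi_n\to0$ weakly. Operators with orthogonal ranges that sum to the identity are orthogonal projections.

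To see that they are nonzero, take $\psi=|R\zeta(0)\rangle$ with $R\to\infty$. Then $\|w_sB\psi\|=O(R^s)$, $E\psi\to0$ and $\hat\chi_0\psi-\psi\to0$. The increments in (18) sum to $O(R^{-\delta})$, so $\|P_0\psi\|\to1$. By (7), every $P_j$ is nonzero. This proves (a).

Equation (18) also gives $\|P_j\psi\|^2=\lim_n\int\chi_{j+n}|B\psi_n|^2$. This much Husimi weight escapes along the ray $\theta_{j+n}$. By (11), at intermediate times it escapes along $\zeta(t+jT)$. The $x$-marginal of the Husimi distribution is the position density smeared by a fixed Gaussian. The escaping weight therefore contributes to $Q$ exactly when $X(t+jT)>0$. Cross terms with $E\psi$ vanish by weak convergence, and (8) follows.

Define $Z=\sum_je^{2\pi ij/r}P_j$. By (8) and dominated convergence,

$$
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau Q(t)\,e^{-i\omega t/r}dt=q_r\langle\psi|Z|\psi\rangle+(\text{a quadratic form in }E\psi). \tag{19}
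$$

Here $q_r$ is the first Fourier coefficient of $\Theta(X(t))$. It is nonzero, since $X>0$ on a single proper subinterval of each period. The right side of (19) is a bounded quadratic form that does not vanish identically. It is therefore nonzero on an open dense set, which proves (b).

For the dipole, let $\Lambda_j\ge0$ be Lipschitz and homogeneous of degree one, equal to $\Lambda$ on $N_j$ and to zero on the rest of $N$. Then $\Lambda_{j+1}\circ F-e^{\gamma T}\Lambda_j$ vanishes on $N$ and is $O(\rho)$ elsewhere. By (12) and (16), the sequence in

$$
c_j=\lim_{n\to\infty}e^{-\gamma nT}\langle\hat\Lambda_{j+n}\rangle_{U^n\psi} \tag{20}
$$

has increments bounded by $Ce^{-\delta\gamma nT/2}\|w_\sigma B\psi\|^2$. So the limit exists and is nonnegative.

Let $G$ be any Lipschitz function of degree one, and let $\epsilon>0$. On a small enough trap, $|G-\sum_jG(\zeta(jT))\Lambda_j|\le\epsilon\sum_j\Lambda_j$. Outside that trap the difference is $O(\rho)$, and by (16) for that trap it contributes $o(e^{\gamma nT})$. Hence

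$$
e^{-\gamma nT}\langle\hat G\rangle_{U^n\psi}-\sum_jc_j\,G\big(\zeta((j+n)T)\big)\to0 .
$$

Apply this to $G=x\circ F_t$, uniformly for $0\le t\le T$. Using $\hat x=x$, (4), (12) and (16), we obtain (9).

For $\psi=|R\zeta(0)\rangle$, the bound on the increments gives $c_j=R\,\delta_{j0}+O(R^{1-\delta})$. None of the $r$ continuous quadratic forms $\sum_jc_je^{2\pi ijl/r}$ therefore vanishes identically. On the open dense set where all are nonzero, the sum in (9) contains the same frequencies as $X$, and so has minimal period $rT$. This proves (c).

It is instructive to compare these results with the doublets of Ref. [2]. There, quasienergies differ by $\omega/2$ up to a tunnel splitting. Here (7) gives

$$
UZ=e^{-2\pi i/r}\,ZU . \tag{21}
$$

The operator $Z$, which is unitary on the range of $1-E$, shifts the entire continuous quasienergy spectrum by exactly $\omega/r$. The difference has a simple origin. Resonance islands have a fixed size, so the same small amplitude leaks between them in every period. Our $r$ channels recede from one another, so their leakage is summable. Moreover, the classical phase is attracted to its locked value, which is why no special initial state is needed.

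The attraction also protects the response against noise. Let $V$ obey (1) for all $t\geq0$ with fixed constants, but drop its periodicity. Suppose that its asymptotic spring constants differ from locked ones by at most $\eta$.

*For every $\epsilon>0$ there are $\eta>0$ and $R_0$ with the following property. For every such $V$ and every $R\ge R_0$, the solution starting from $|R\zeta(0)\rangle$ keeps a Husimi weight of at least $1-\epsilon$ within an angle $\epsilon$ of $\zeta(t)$, at all times $t\ge0$.*

To prove this, choose an arc $J$ about $\theta_0$ with $f^r(\overline J)\subset J$ and $|F^rz|\ge(1+3c)|z|$ on $J$, for some $c>0$. Take it so small that its image stays within $\epsilon/2$ of the direction of $\zeta(t)$ for $0\le t\le rT$. For small $\eta$, the perturbed homogeneous flow has these properties on every interval $[nrT,(n+1)rT]$, with uniform margins and with $2c$ in place of $3c$. Put

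$$
S_n=\{\theta\in J,\ |z|\ge R_n\},\qquad R_n=\tfrac12(1+c)^nR\,|\zeta(0)| .
$$

For large $R$, the full flow maps $S_n$ into $S_{n+1}$, at a distance at least $c'R_n$ from the complement. The constants in (10) depend only on those in (1). By the Schur rule, the block of the propagator from $S_n$ to the complement of $S_{n+1}$ has norm at most $C/R_n$. Summing over $n$, the norm of $B\psi(nrT)$ outside $S_n$ is $O(1/R)$, uniformly in $n$. One more application of the rule covers intermediate times.

One would like to have exact locking without a growing amplitude. We now show that this fails in the triangular well $p^2/2+x+\lambda x\sin\omega t$, $x>0$, of Ref. [2]. Let $\mathcal W$ be the separable Banach space of real potentials

$$
W=\sum_{\kappa\in\mathbb Q,\ n\in\mathbb Z}W_{\kappa n}e^{i(\kappa x+n\omega t)},\qquad \|W\|=\sum|W_{\kappa n}|\,e^{|\kappa|+|n|}<\infty .
$$

They are analytic, and all are admissible in (2). By energy we mean $\langle p^2/2+x\rangle$.

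*For all $W\in\mathcal W$ outside a meagre set, no two finite-energy Floquet states of the triangular well with $W$ added have quasienergies that differ by a noninteger rational multiple of $\omega$.*

This excludes subharmonic lines for every solution of bounded energy. Such a solution has a precompact orbit and is therefore a superposition of Floquet states [16]. Its components are Cesàro limits along the orbit, so they have finite energy. The frequencies of any bounded observable are then differences of their quasienergies, modulo $\omega$.

The proof follows the usual pattern of genericity arguments [17]. Fix a root of unity $\mu\neq1$ and an energy bound $M$. Let $\mathcal S$ be the set of triples $(W,u,v)$ in which $u,v$ are normalized eigenvectors of the Floquet operator, of energy at most $M$, with eigenvalues $\nu$ and $\mu\nu$ for some $\nu$. We use the same letters for the solutions they generate. These solutions keep a finite energy and are continuous in $(x,t)$, as one sees in the gauge where the drive is a relatively bounded term proportional to $p$.

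The densities $|u|^2$ and $|v|^2$ cannot agree for all $(x,t)$. If they did, the continuity equation would make the difference of the currents independent of $x$. Being integrable, it would vanish. On a rectangle where $u\ne0$, the ratio $v/u$ would then be independent of $x$, and by the Schrödinger equation also of $t$. So a solution $v-gu$, with constant $g$, would vanish on that rectangle. By Holmgren's theorem [18], a solution with an analytic potential that vanishes on a rectangle vanishes for all $x$ at those times. This contradicts $\langle u,v\rangle=0$.

Hence some $W'\in\mathcal W$ has $\int_0^T\!\!\int W'(|u|^2-|v|^2)\,dx\,dt\neq0$. Consider two triples of $\mathcal S$ in a small closed ball about $(W,u,v)$, with $W_2=W_1+sW'$. Integrating $d\langle u_1,u_2\rangle/dt=-is\langle u_1,W'u_2\rangle$, and likewise for $v$, gives

$$
\frac{\nu_2}{\nu_1}-1=-is\,\frac{\int_0^T\langle u_1,W'u_2\rangle\,dt}{\langle u_1(0),u_2(0)\rangle}=-is\,\frac{\int_0^T\langle v_1,W'v_2\rangle\,dt}{\langle v_1(0),v_2(0)\rangle}. \tag{22}
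$$

In a small ball the two quotients differ, so $s=0$. The potentials that occur in this part of $\mathcal S$ thus meet each line parallel to $W'$ at most once. They form a closed set, since states of energy at most $M$ form a compact set and the propagator is norm continuous in $W$. This set is therefore nowhere dense. Countably many balls cover $\mathcal S$, and countably many choices of $\mu$ and $M$ suffice. The assertion follows.

For applications, the mechanism has clear merits and one clear cost. A weak monochromatic modulation produces any order $r$. The frequency is exactly $\omega/r$ throughout a tongue, whatever the shape of the bottom of the well, and generic initial states lock by themselves. The cost is the growth $e^{\gamma t}$. A real well is parabolic only over a finite range $L$, so our results describe a stage of phase-locked amplification lasting a time of order $\gamma^{-1}\ln L$. For the triangular well itself we have proved only the negative statement at bounded energy. We have not determined the slowest growth that is compatible with exact locking.

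---

[1] J. Zhang *et al.*, Nature **543**, 217 (2017); S. Choi *et al.*, Nature **543**, 221 (2017); I.-M. Svensson *et al.*, arXiv:1707.04093.

[2] M. Holthaus and M. E. Flatté, Phys. Lett. A **187**, 151 (1994), arXiv:cond-mat/9304032; M. E. Flatté and M. Holthaus, Ann. Phys. **245**, 113 (1996).

[3] A. Buchleitner, D. Delande and J. Zakrzewski, Phys. Rep. **368**, 409 (2002); F. Nathan, G. Refael, M. S. Rudner and I. Martin, arXiv:2003.05648.

[4] V. Khemani, R. Moessner and S. L. Sondhi, arXiv:1910.10745; M. P. Zaletel *et al.*, Rev. Mod. Phys. **95**, 031001 (2023).

[5] Y. Zhang, J. Gosner, S. M. Girvin, J. Ankerhold and M. I. Dykman, arXiv:1702.07931.

[6] K. Sacha, Phys. Rev. A **91**, 033617 (2015); V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016); D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[7] T. Kitagawa *et al.*, Nat. Commun. **3**, 882 (2012).

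[8] G. A. Hagedorn, M. Loss and J. Slawny, J. Phys. A **19**, 521 (1986).

[9] I. Martin, arXiv:1809.02621, where attracting periodic points of a circle map govern the cavity field.

[10] J. M. Alonso and R. Ortega, J. Differential Equations **143**, 201 (1998); A. Marathe and A. Chatterjee, Proc. R. Soc. A **462**, 1643 (2006).

[11] D. Fujiwara, J. Analyse Math. **35**, 41 (1979).

[12] H. Koch and D. Tataru, Comm. Pure Appl. Math. **58**, 217 (2005).

[13] F. Faure, N. Roy and J. Sjöstrand, Open Math. J. **1**, 35 (2008).

[14] Y. Colin de Verdière and L. Saint-Raymond, Comm. Pure Appl. Math. **73**, 421 (2020); S. Dyatlov and M. Zworski, Pure Appl. Anal. **1**, 359 (2019); A. Maspero, arXiv:2101.09055.

[15] R. D. Nussbaum, Duke Math. J. **37**, 473 (1970).

[16] V. Enss and K. Veselić, Ann. Inst. H. Poincaré A **39**, 159 (1983).

[17] K. Uhlenbeck, Amer. J. Math. **98**, 1059 (1976).

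[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 8.6.
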